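\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Asymmetry of matroids by relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pendavingh and van der Pol showed that the automorphism group of almost every matroid is trivial or generated by a transposition, and that almost every sparse paving matroid is asymmetric. We give a short proof of these results, based on a generalisation of circuit-hyperplane relaxation. Its only enumerative input is the standard pair of bounds on the number of matroids. With two further known estimates, the method also excludes the transposition, so that almost every matroid is asymmetric.
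\end{abstract}

\maketitle

\section{Introduction}

The permutations of the ground set of a matroid~$M$ that preserve the rank of every subset make up its \emph{automorphism group}~$\Aut(M)$. We call~$M$ \emph{asymmetric} if this group is trivial, and \emph{symmetric} if it is not.

Denote by~$\MM(n)$ the set of matroids on~$E=\{1,\ldots,n\}$, and by~$\SP(n)$ the set of sparse paving matroids among them. A statement holds for \emph{almost all} matroids, or almost all sparse paving matroids, if the proportion of exceptions in~$\MM(n)$, or in~$\SP(n)$, tends to~$0$ as~$n\to\infty$.

Mayhew, Newman, Welsh, and Whittle~\cite{MNWW} conjectured that almost all matroids are asymmetric. Pendavingh and van der Pol~\cite{Symmetry} proved the following two theorems in this direction.

\begin{theorem}\label{thm:main}
For almost all matroids~$M$, the group~$\Aut(M)$ is trivial or is generated by one transposition.
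\end{theorem}

\begin{theorem}\label{thm:sparse}
For almost all sparse paving matroids~$M$, the group~$\Aut(M)$ is trivial.
\end{theorem}

Their proof passes from matroids to stable sets in the Johnson graph. To do so, it uses the main theorem of~\cite{Bases}: after a vanishing fraction of matroids is discarded, there are few possibilities for the set of non-bases other than circuit-hyperplanes. It further uses a container bound on the number of small stable sets, a concentration result for the rank, and the standard bounds~\eqref{eq:bounds} on the number of matroids.

We prove both theorems from~\eqref{eq:bounds} alone. The new ingredient is an elementary relaxation that applies to arbitrary matroids, which makes the passage to stable sets unnecessary.

The same relaxation also leads to the full conjecture, which to our knowledge was open. This takes two more results from the literature and is done separately in Section~\ref{sec:final}.

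\begin{theorem}\label{thm:full}
For almost all matroids~$M$, the group~$\Aut(M)$ is trivial.
\end{theorem}

\section{Preliminaries}

We follow~\cite{Oxley} for matroid terminology, and abbreviate~$X\cup\{x\}$ and~$X\setminus\{x\}$ to~$X+x$ and~$X-x$. Logarithms are to base~$2$.

\subsection{Matroid enumeration}

Put $m(n)=|\MM(n)|$, $s(n)=|\SP(n)|$, and $L(n)=\frac1n\binom{n}{\lfloor n/2\rfloor}$. Then
\begin{equation}\label{eq:bounds}
L(n)\le\log s(n)\le\log m(n)\le(2+o(1))L(n).
\end{equation}
The lower bound comes from a construction of Graham and Sloane~\cite[Theorem~1]{GS}, and the upper bound is due to Bansal, Pendavingh, and van der Pol~\cite{BPP}. Since~$L(n)\sim\sqrt{2/\pi}\,2^n n^{-3/2}$, we have~$L(n-t)=(2^{-t}+o(1))L(n)$ for fixed~$t$.

\subsection{Rank functions}

Throughout, $\rho$ is the rank function of~$M$ and~$\cl$ is its closure operator. An integer-valued function on the subsets of~$E$ is the rank function of a matroid exactly when it is monotone, is submodular, and takes a value between~$0$ and~$|X|$ at each set~$X$.

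For~$A\subseteq T\subseteq E$, the \emph{$A$-slice of~$M$ over~$T$} is the function~$Z\mapsto\rho(Z\cup A)$ on the subsets of~$E\setminus T$. It is the sum of the constant~$\rho(A)$ and the rank function of a minor on~$E\setminus T$. If~$t=|T|$ is fixed, then by~\eqref{eq:bounds} the number of possibilities for this slice is at most
\begin{equation}\label{eq:slice}
(t+1)\,m(n-t)\le 2^{(2^{1-t}+o(1))L(n)}.
\end{equation}

\subsection{The Johnson graph}

The vertices of the Johnson graph~$J(n,r)$ are the $r$-subsets of~$E$, and two of them are adjacent when they share~$r-1$ elements. A set of pairwise non-adjacent vertices is \emph{stable}. A matroid of rank~$r$ is sparse paving exactly when its non-bases (its dependent $r$-sets) form a stable set, and for~$0<r<n$ every stable set arises in this way; see~\cite{BPP}. The number of sparse paving matroids of rank~$r$ on~$E$ is denoted by~$s(n,r)$.

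\section{Proofs}

\subsection{Outline of the proofs}

As in~\cite{Symmetry}, transpositions are treated apart from the other permutations.

\begin{theorem}\label{thm:three}
Almost all matroids, and almost all sparse paving matroids, have no automorphism that moves three or more elements.
\end{theorem}

\begin{theorem}\label{thm:two}
Almost all sparse paving matroids have no transposition among their automorphisms.
\end{theorem}

A product of two distinct transpositions moves at least three elements, so Theorem~\ref{thm:three} implies Theorem~\ref{thm:main}. The two theorems together give Theorem~\ref{thm:sparse}.

Given distinct elements~$e$ and~$f$, call a set \emph{balanced} if it contains both or neither of them. We show that a matroid is described by the ranks of its balanced sets and a list of ``blocks'', which can be relaxed independently. If an automorphism maps~$e$ to~$f$, then the matroid can be recovered from any of these relaxations, so such matroids rarely have many blocks. It remains to count the possible ranks of the balanced sets. These sets fill half of the slices, which exactly cancels the factor~$2$ in~\eqref{eq:bounds}. An automorphism that moves at least three elements makes one more slice redundant, and this saving proves Theorem~\ref{thm:three}.

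\subsection{Blocks}

For distinct~$e,f\in E$, let
\begin{equation*}
\DD_{ef}=\{X\subseteq E:\text{$X$ contains a circuit through~$e$, and~$f\notin\cl(X)$}\}.
\end{equation*}
Every member of~$\DD_{ef}$ contains~$e$ and avoids~$f$. Join two members by an edge if one contains the other. The components of the resulting graph are the \emph{$(e,f)$-blocks} of~$M$.

A circuit-hyperplane that contains~$e$ and avoids~$f$ is a block on its own, so the next lemma generalises circuit-hyperplane relaxation. Related operations are the removal of a component of non-bases in the Johnson graph~\cite[Lemma~1.2]{Bases}, and a construction of Lemos and Mota that alters a pair of rank functions on components of an auxiliary graph (see~\cite[Section~3]{BC}).

\begin{lemma}\label{lem:relax}
Let~$\RR$ be a union of $(e,f)$-blocks of~$M$, with indicator function~$\chi$. Then~$\rho'=\rho+\chi$ is the rank function of a matroid~$M'$. If~$M$ is sparse paving, then so is~$M'$.
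\end{lemma}

\begin{proof}
A member of~$\DD_{ef}$ that is comparable with a member of~$\RR$ belongs to~$\RR$. Consequently:
\begin{enumerate}
\item[(a)] if~$X\notin\RR$ contains a member of~$\RR$, then~$f\in\cl(X)$;
\item[(b)] if~$X\notin\RR$ is contained in a member of~$\RR$, then~$X$ contains no circuit through~$e$, so that~$\rho(X-e)=\rho(X)-|X\cap\{e\}|$;
\item[(c)] a set that lies between two members of~$\RR$ belongs to~$\RR$.
\end{enumerate}
Members of~$\RR$ are dependent, so~$0\le\rho'(X)\le|X|$. By~(a), $\rho$ increases strictly from a member of~$\RR$ to a superset outside~$\RR$, so~$\rho'$ is monotone.

Write~$\Delta(X,Y)=\rho(X)+\rho(Y)-\rho(X\cap Y)-\rho(X\cup Y)$, which is non-negative. Submodularity of~$\rho'$ amounts to
\begin{equation*}
\Delta(X,Y)\ge\chi(X\cap Y)+\chi(X\cup Y)-\chi(X)-\chi(Y).
\end{equation*}
By~(c), the right-hand side is positive only if~$X,Y\notin\RR$ and exactly one of~$X\cap Y$ and~$X\cup Y$ is in~$\RR$. It then equals~$1$. If~$X\cap Y\in\RR$, then~$f$ is spanned by~$X$ and by~$Y$, by~(a), but not by~$X\cap Y$. Hence
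\begin{equation*}
\Delta(X,Y)=\Delta(X+f,Y+f)+1\ge1.
\end{equation*}
If~$X\cup Y\in\RR$, then~$e\in X\cup Y$, and removing~$e$ does not change the rank of~$X\cup Y$. Applying~(b) to~$X$, $Y$, and~$X\cap Y$ gives
\begin{equation*}
\Delta(X,Y)=\Delta(X-e,Y-e)+1\ge1.
\end{equation*}
Thus~$M'$ is a matroid. As~$E\notin\RR$, it has the same rank as~$M$, and its non-bases are among those of~$M$. This proves the last statement.
\end{proof}

The next lemma extends~\cite[Lemma~4.3]{Symmetry}, which concerns matroids that are invariant under the transposition of~$e$ and~$f$.

\begin{lemma}\label{lem:describe}
A matroid is determined by the ranks of its balanced sets, together with one member of each $(e,f)$-block and one member of each $(f,e)$-block.
\end{lemma}

\begin{proof}
For~$Z\subseteq E\setminus\{e,f\}$, the numbers~$\rho(Z)$ and~$\gamma(Z)=\rho(Z+e+f)-\rho(Z)$ are given. By symmetry between~$e$ and~$f$, it suffices to decide for each~$Z$ whether~$e\in\cl(Z)$. This is true if~$\gamma(Z)=0$ and false if~$\gamma(Z)=2$. If~$\gamma(Z)=1$, it is equivalent to~$Z+e\in\DD_{ef}$. So we need only recover~$\DD_{ef}$.

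Let~$G$ be the graph on~$\{Z+e:\gamma(Z)=1\}$ in which comparable sets are adjacent. This graph is known, and its vertex set contains~$\DD_{ef}$. Suppose that~$Z\subseteq Z'$ and~$\gamma(Z)=\gamma(Z')=1$. If~$e\in\cl(Z)$, then~$e\in\cl(Z')$. If~$e\notin\cl(Z)$, then~$f\in\cl(Z+e)\subseteq\cl(Z'+e)$, so~$\gamma(Z')=1$ forces~$e\notin\cl(Z')$. Hence no edge of~$G$ leaves~$\DD_{ef}$. Each $(e,f)$-block is therefore a component of~$G$, and is identified by any one of its members.
\end{proof}

Call~$M\in\MM(n)$ \emph{tame} if it has at most~$n^2$ $(e,f)$-blocks whenever~$e\ne f$ and some automorphism maps~$e$ to~$f$. The proof of the following lemma adapts an idea from~\cite[Lemma~3.5]{Symmetry}, where an invariant stable set is recovered from any subset that meets all of its orbits.

\begin{lemma}\label{lem:tame}
Almost all matroids, and almost all sparse paving matroids, are tame.
\end{lemma}

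\begin{proof}
Let~$\CC$ be~$\MM(n)$ or~$\SP(n)$. Fix a permutation~$\pi$ and an element~$e$ with~$f=\pi(e)\ne e$. Consider the pairs~$(M,\RR)$ in which~$M\in\CC$, $\pi\in\Aut(M)$, and~$\RR$ is a union of $(e,f)$-blocks of~$M$. Lemma~\ref{lem:relax} assigns a matroid~$M'\in\CC$ to each pair. If~$X\in\RR$, then~$f\in\pi(X)$, and so~$\pi(X)\notin\RR$. Since~$\rho(X)=\rho(\pi(X))$, it follows that
\begin{equation*}
\rho(X)=\min\{\rho'(X),\rho'(\pi(X))\}\qquad\text{for all }X\subseteq E.
\end{equation*}
Thus~$M'$ determines~$M$, and then also~$\RR$. So there are at most~$|\CC|$ pairs, and at most~$2^{-n^2}|\CC|$ of the matroids~$M$ occurring in them have more than~$n^2$ $(e,f)$-blocks. Summing over~$\pi$ and~$e$, the proportion of members of~$\CC$ that are not tame is at most~$n\cdot n!\cdot2^{-n^2}=o(1)$.
\end{proof}

\begin{corollary}\label{cor:few}
Fix distinct~$e,f\in E$, and prescribe the ranks of the balanced sets. At most~$2^{O(n^3)}$ tame matroids have these ranks and admit an automorphism that maps~$e$ to~$f$.
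\end{corollary}

\begin{proof}
The inverse automorphism maps~$f$ to~$e$, so there are at most~$n^2$ blocks of each of the two kinds. By Lemma~\ref{lem:describe}, the matroid is specified by a list of at most~$2n^2$ subsets of~$E$.
\end{proof}

\subsection{Permutations moving three or more elements}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix a permutation~$\pi$ that moves at least three elements. Let~$e$ be one of them, and put~$f=\pi(e)$ and~$d=\pi^{-1}(e)$; possibly~$d=f$. We claim that there are a set~$T\supseteq\{e,f\}$ of size~$t\le5$ and a balanced set~$A\subseteq T$ such that, among matroids with automorphism~$\pi$, the $A$-slice over~$T$ is determined by the slices of the other balanced subsets of~$T$.

Suppose first that~$\pi$ moves some~$h\notin\{d,e,f\}$. Take~$A=\{d,e,f,\pi^{-1}(h)\}$ and~$T=A+h$, noting that~$h\notin A$. If~$X\cap T=A$, then~$\pi(X)$ contains~$e$, $f$, and~$h$. So~$\pi(X)\cap T$ is balanced and differs from~$A$, and its slice supplies~$\rho(\pi(X))=\rho(X)$.

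Otherwise~$\pi$ is the $3$-cycle~$(d,e,f)$. Take~$A=\{d\}$ and~$T=\{d,e,f\}$. For~$Z\subseteq E\setminus T$ we have~$\rho(Z+d)=\rho(Z+e)=\rho(Z+f)$. This common value is~$\rho(Z)$ if~$\rho(Z+e+f)=\rho(Z)$, and is~$\rho(Z)+1$ if not. This proves the claim.

The set~$T$ has~$2^{t-1}$ balanced subsets, so~$2^{t-1}-1$ slices determine the ranks of all balanced sets. By~\eqref{eq:slice} and Corollary~\ref{cor:few}, the logarithm of the number of tame matroids with automorphism~$\pi$ is at most
\begin{equation*}
(2^{t-1}-1)\bigl(2^{1-t}+o(1)\bigr)L(n)+O(n^3)\le\left(\tfrac{15}{16}+o(1)\right)L(n),
\end{equation*}
uniformly in~$\pi$. There are at most~$n!=2^{o(L(n))}$ choices for~$\pi$, while~$s(n)\ge2^{L(n)}$. Hence only~$o(s(n))$ tame matroids have an automorphism that moves three or more elements. Lemma~\ref{lem:tame} completes the proof.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\subsection{Transpositions}

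Here we use the switching of~\cite[Lemma~3.6]{Symmetry}. A trivial bound takes the place of the concentration of the rank.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The ranks~$r$ with~$\binom nr\le L(n)/2$ account for at most~$(n+1)2^{L(n)/2}=o(s(n))$ matroids. Fix any other rank~$r$, and distinct elements~$e$ and~$f$. Let~$I$ be a stable set in~$J(n,r)$ that is invariant under the transposition~$(e,f)$. An unbalanced $r$-set is adjacent to its image, so all members of~$I$ are balanced.

Choose one of the~$\binom{n-2}{r-1}$ vertices~$X$ with~$e\in X$ and~$f\notin X$. Remove its neighbours from~$I$, and insert~$X$. The result is a stable set whose only unbalanced member is~$X$. The balanced neighbours of~$X$ form two cliques: $n-r-1$ sets of the form~$X-e+y$, and~$r-1$ sets of the form~$X-x+f$. At most one set was removed from each clique, so each result comes from at most~$r(n-r)$ pairs~$(I,X)$. The number of invariant stable sets is therefore at most
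\begin{equation*}
\frac{r(n-r)}{\binom{n-2}{r-1}}\,s(n,r)=\frac{n(n-1)}{\binom nr}\,s(n,r)\le\frac{2n^2}{L(n)}\,s(n,r).
\end{equation*}
The sum over these ranks and all transpositions is at most~$n^4s(n)/L(n)=o(s(n))$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Excluding the transposition in general}

A transposition does not provide the redundant slice used above. To prove Theorem~\ref{thm:full}, we show instead that~$s(n+2)$ is much larger than~$s(n)^2$.

We need two further known estimates. The first is that, uniformly in~$r$,
\begin{equation}\label{eq:rankwise}
\log s(n,r)\le\frac2n\binom nr+o(L(n)).
\end{equation}
This is the bound of~\cite{BPP} on the number of stable sets in a regular graph, applied to~$J(n,r)$; the parameters are estimated in~\cite[Section~2.4]{Bases}. The second, from~\cite[Section~3]{Compare}, is
\begin{equation}\label{eq:compare}
\log m(n)\le\log s(n)+O\!\left(\frac{\log^2n}{n}\,L(n)\right).
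\end{equation}

\begin{lemma}\label{lem:growth}
For all sufficiently large~$n$, we have $\log s(n+2)\ge2\log s(n)+2^{-12}L(n)$.
\end{lemma}

\begin{proof}
Choose~$r$ to maximise~$s(n,r)$, and put~$u=\frac1n\binom nr$. By~\eqref{eq:bounds} and~\eqref{eq:rankwise}, $u\ge(1/2-o(1))L(n)$ and
\begin{equation}\label{eq:u}
\log s(n)=\log s(n,r)+o(u)\le(2+o(1))u.
\end{equation}
In particular~$r\sim n/2$, and the number~$N=\binom n{r-1}$ of $(r-1)$-sets satisfies~$N\sim nu$. Say that a stable set~$I$ in~$J(n,r)$ \emph{covers} the $(r-1)$-subsets of its members. It covers exactly~$r|I|$ sets, so~$|I|\le N/r\sim2u$.

Fix~$\delta>0$, and let~$\FF_\delta$ be the family of stable sets that leave at least~$\delta N$ sets uncovered. We claim that
\begin{equation}\label{eq:glue}
\log s(n+2)\ge2\log|\FF_\delta|+(\delta^2-o(1))u.
\end{equation}
Pick~$I$ and~$I'$ independently and uniformly from~$\FF_\delta$, and let~$U$ consist of the $(r-1)$-sets covered by neither. The family~$\FF_\delta$ is invariant under all permutations of~$E$. Hence each $(r-1)$-set lies in~$U$ with probability at least~$\delta^2$, and each $r$-set lies in~$I\cap I'$ with probability~$O(n^{-2})$. Call the pair~$(I,I')$ \emph{good} if~$|I\cap I'|\le u/\sqrt n$. The expectation of~$|I\cap I'|$ is~$O(u/n)$, so by Markov's inequality a fraction~$1-o(1)$ of the pairs is good. Since~$|U|\le N$, the average of~$|U|$ over the good pairs is at least~$(\delta^2-o(1))N$.

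Colouring each set by the sum of its elements modulo~$n$, as in~\cite{GS}, partitions~$U$ into~$n$ stable sets of~$J(n,r-1)$. So there are at least~$2^{|U|/n}$ stable sets~$S\subseteq U$. By convexity, the number of triples~$(I,I',S)$ with~$(I,I')$ good is at least~$|\FF_\delta|^2\,2^{(\delta^2-o(1))u}$. With~$e=n+1$ and~$f=n+2$, each triple gives a stable set
\begin{equation*}
\{X+e:X\in I\}\cup\{X+f:X\in I'\setminus I\}\cup\{Z+e+f:Z\in S\}
\end{equation*}
in~$J(n+2,r+1)$. This stable set and~$I\cap I'$ together determine the triple. There are at most~$\sum_{i\le u/\sqrt n}\binom{nu}{i}=2^{o(u)}$ possibilities for~$I\cap I'$, which proves~\eqref{eq:glue}.

If every stable set belongs to~$\FF_{1/32}$, then~\eqref{eq:u} and~\eqref{eq:glue} give
\begin{equation*}
\log s(n+2)\ge2\log s(n)+(2^{-10}-o(1))u.
\end{equation*}
If not, then some stable set~$I$ has~$|I|\ge\frac{31}{32}N/r=(\frac{31}{16}-o(1))u$. Its subsets of size at most~$|I|/2$ belong to~$\FF_{1/2}$, so~$\log|\FF_{1/2}|\ge|I|-1$. Now~\eqref{eq:u} and~\eqref{eq:glue} give
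\begin{equation*}
\log s(n+2)\ge\left(\tfrac{31}{8}+\tfrac14-o(1)\right)u\ge2\log s(n)+\left(\tfrac18-o(1)\right)u.
\end{equation*}
In both cases the lemma follows from~$u\ge(1/2-o(1))L(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
A symmetric matroid has an automorphism that maps some~$e$ to some~$f\ne e$. The ranks of the balanced sets are given by two slices over~$\{e,f\}$, each with at most~$3m(n-2)$ possibilities. By Corollary~\ref{cor:few}, \eqref{eq:compare}, and Lemma~\ref{lem:growth}, the logarithm of the number of tame symmetric matroids is at most
\begin{equation*}
2\log m(n-2)+O(n^3)\le2\log s(n-2)+o(L(n))\le\log s(n)-(2^{-14}-o(1))L(n).
\end{equation*}
So there are~$o(s(n))$ such matroids, and the theorem follows from Lemma~\ref{lem:tame}.
\end{proof}

\subsection{Comparison with the number of sparse paving matroids}

In~\cite[Theorem~3.1]{Symmetry}, the number of exceptions to Theorem~\ref{thm:main} is shown to be~$o(s(n))$, and not merely~$o(m(n))$. The same bound holds for the number of all symmetric matroids. To see this, replace~$n^2$ by~$k=L(n)/\sqrt n$ in the definition of tameness. The proof of Lemma~\ref{lem:tame} shows that at most~$n\cdot n!\cdot2^{-k}m(n)$ matroids are not tame, and this is~$o(s(n))$ by~\eqref{eq:compare}. The bound in Corollary~\ref{cor:few} becomes~$\sum_{i\le2k}\binom{2^n}{i}=2^{O(k\log n)}=2^{o(L(n))}$, which is all that the proof of Theorem~\ref{thm:full} requires.

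\begin{thebibliography}{MNWW11}

\bibitem[BC19]{BC}
J.~E. Bonin and C.~Chun.
\newblock Decomposable polymatroids and connections with graph coloring.
\newblock arXiv:1908.09030, 2019.

\bibitem[BPvdP15]{BPP}
N.~Bansal, R.~A. Pendavingh, and J.~G. van der Pol.
\newblock On the number of matroids.
\newblock {\em Combinatorica}, 35:253--277, 2015.

\bibitem[GS80]{GS}
R.~L. Graham and N.~J.~A. Sloane.
\newblock Lower bounds for constant weight codes.
\newblock {\em IEEE Trans. Inform. Theory}, 26:37--43, 1980.

\bibitem[MNWW11]{MNWW}
D.~Mayhew, M.~Newman, D.~Welsh, and G.~Whittle.
\newblock On the asymptotic proportion of connected matroids.
\newblock {\em European J. Combin.}, 32:882--890, 2011.

\bibitem[Oxl11]{Oxley}
J.~Oxley.
\newblock {\em Matroid Theory}.
\newblock Oxford University Press, second edition, 2011.

\bibitem[PvdP15]{Compare}
R.~Pendavingh and J.~van der Pol.
\newblock On the number of matroids compared to the number of sparse paving matroids.
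\newblock {\em Electron. J. Combin.}, 22(2):P2.51, 2015.

\bibitem[PvdP16]{Symmetry}
R.~Pendavingh and J.~van der Pol.
\newblock Asymptotics of symmetry in matroids.
\newblock arXiv:1609.04975, 2016.

\bibitem[PvdP18]{Bases}
R.~Pendavingh and J.~van der Pol.
\newblock On the number of bases of almost all matroids.
\newblock {\em Combinatorica}, 38:955--985, 2018. Numbering as in arXiv:1602.04763.

\end{thebibliography}

\end{document}
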